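\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\sw}{\mathsf r}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Fredholm analysis without decay in time]{Fredholm analysis for the time-dependent Schr\"odinger equation without decay in time}
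\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gell-Redman, Gomes and Hassell showed that the time-dependent Schr\"odinger operator is invertible between parabolic Sobolev spaces of variable order, when the metric is nontrapping and the perturbations of the free operator are compactly supported in spacetime. We prove invertibility on this scale of spaces for perturbations that decay only in space, at any polynomial rate. The potential may be of three-body type, that is, a sum of finitely many terms moving with different velocities. Nothing is assumed about bound states or resonances.

If the time derivatives of the coefficients decay like $|t|^{-1/2}$, the result holds at every differential order $s$. For a single centre it holds at $s=1/2$ with no decay in time at all. Both exponents are sharp: for one potential whose time derivatives are $O(|t|^{-\theta})$ for all $\theta<1/2$, the operator is not Fredholm at any $s\neq1/2$. A trapped geodesic at a single time also destroys the Fredholm property.
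\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}
This article concerns the operator
\begin{equation}\label{eq:P}
P=D_t+D_ig^{ik}D_k+b^iD_i+D_ib^i+V,\qquad D=-i\partial,
\end{equation}
on $\RR^n_z\times\RR_t$, $n\ge1$. Write $Z=(z,t)$, let $\Phi=(\zeta,\tau)$ be the dual variable, and put $\ang\Phi=(1+|\zeta|^4+\tau^2)^{1/4}$. Let $H^{s,\sw}$ be the parabolic Sobolev space of \cite{GGH} with weight $\ang\Phi^s\ang Z^{\sw}$. Here $s\in\RR$, and the order $\sw$ is a smooth function on phase space, compactified radially in $Z$ and parabolically in $\Phi$. The main theorem of \cite{GGH} says that, for suitable $\sw$, the map
\begin{equation}\label{eq:map}
P:\ \cX^{s,\sw}=\{u\in H^{s,\sw}: Pu\in H^{s-1,\sw+1}\}\longrightarrow H^{s-1,\sw+1}
\end{equation}
is invertible if the metrics $g(t)$ are nontrapping and $P$ equals $D_t+\Delta_0$ outside a compact subset of spacetime. ($\Delta_0$ is the positive flat Laplacian.)

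The authors of \cite{GGH} remark that symbolic decay in spacetime should be enough. That would still exclude every nonzero time-independent potential, and the travelling potentials produced by solitons. They single out a Fredholm theory for such three-body-type potentials as a further problem. We give such a theory here.

Fix $\ep\in(0,1/2]$, as small as we please. For $\theta\in[0,1]$ let $\cC_\theta$ consist of the real smooth functions $c(y,t)$ on $\RR^{n+1}$ such that, for all $\alpha$ and all $k\geq1$,
\begin{equation}\label{eq:class}
|\partial_y^\alpha c|\lesssim\ang y^{-\ep-|\alpha|},\qquad
|\partial_y^\alpha\partial_t^kc|\lesssim\ang y^{-\ep-|\alpha|-k}\Big(\frac{\ang y}{\ang{(y,t)}}\Big)^{\theta}.
\end{equation}
The class $\cC_1$ contains the time-independent symbols and the spacetime symbols of order $-\ep$. For $c$ supported in $|y|\le1$, \eqref{eq:class} says that all derivatives are bounded and that those involving $\partial_t$ are $O(\ang t^{-\theta})$. Let $v_0=0,v_1,\dots,v_J\in\RR^n$ be distinct, and set $y_j=z-v_jt$. Our hypothesis is:
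\begin{itemize}
\item[$(\mathrm H_\theta)$] The matrix $g^{ik}$ is symmetric and uniformly positive definite, and $g^{ik}-\delta^{ik}\in\cC_\theta$ as a function of $(z,t)$. Each $b^i$, and $\Re V$, has the form $\sum_{j=0}^Jc_j(y_j,t)$ with $c_j\in\cC_\theta$. Finally $|\partial_Z^\beta\Im V|\lesssim\ang Z^{-1-\ep}\ang z^{-|\beta|}$ for all $\beta$.
\end{itemize}
We call $g$ \emph{uniformly nontrapping} if for each $R$ there is $\sigma_R$ such that, for every $t$, the unit speed geodesics of $g(t)$ starting in $\{|z|\le R\}$ lie outside this ball at all times $\sigma\geq\sigma_R$.

Let $\cK$ be the set of points of the sphere at spacetime infinity that have no conic neighbourhood in which $g-\delta$, $b$, $\Re V$ are spacetime symbols of order $-\ep$ and $\Im V$ is one of order $-1-\ep$. It is contained in the finite set of directions $\pm(v_j,1)$.

Let $\Sigma_0$ be the closure of $\{\tau+|\zeta|^2=0\}$ in compactified phase space, and let $\ee=(2\zeta,1)/|(2\zeta,1)|$. The radial sets $\cR_\pm$ consist of the points of $\Sigma_0$ at spacetime infinity where $Z/|Z|=\pm\ee$. The free flow there fixes $\Phi$ and carries $Z/|Z|$ from $-\ee$ to $\ee$.

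\begin{definition}\label{def:order}
The order $\sw$ is a \emph{forward order} for $P$ if
\begin{enumerate}
\item[(i)] $\sw>-1/2$ on $\cR_-$ and $\sw<-1/2$ on $\cR_+$;
\item[(ii)] $\sw$ is nonincreasing along the free flow on the part of $\Sigma_0$ at spacetime infinity;
\item[(iii)] for some constants $l<-1/2<m$, we have $\sw=l$ over a neighbourhood of $\cK\cap\{t>0\}$ and $\sw=m$ over a neighbourhood of $\cK\cap\{t<0\}$.
\end{enumerate}
It is a \emph{backward order} if $-1-\sw$ is a forward order.
\end{definition}

Such orders always exist (Lemma~\ref{lem:orders}). If $\cK=\varnothing$, they include all the orders allowed in \cite{GGH}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P$ satisfy $(\mathrm H_\theta)$, with $g$ uniformly nontrapping. Suppose that either
\begin{enumerate}
\item[(a)] $\theta\ge1/2$, with $J\geq 0$ and $s\in\RR$ arbitrary; or
\item[(b)] $\theta\geq0$ is arbitrary, $J=0$ and $s=1/2$.
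\end{enumerate}
Then \eqref{eq:map} is invertible for every forward or backward order $\sw$.

For forward orders and $f\in\cS(\RR^{n+1})$, the solution $u=P^{-1}f$ is independent of $s$ and $\sw$, and it is causal: $\|u(t)\|_{L^2}\le C\int_{-\infty}^t\|f(t')\|_{L^2}\,dt'$ for almost every $t$. The time-reversed statement holds for backward orders.
\end{theorem}

The theorem also applies to $D_t+\Delta_{g(t)}+V$ whenever $g-\delta$ is the sum of a time-independent symbol and a spacetime symbol of order $-\ep$. Indeed, conjugation by $(\det g_{ik})^{1/4}$ preserves our spaces (Lemma~\ref{lem:local}). It produces an operator \eqref{eq:P} whose potential has changed by an element of $\cC_1$ plus $\frac i4\partial_t\log\det g_{ik}$, and $(\mathrm H_\theta)$ allows both terms. In particular, part (a) contains \cite[Theorem 1.1]{GGH}.

There is no smallness or spectral hypothesis. This is possible because a bound state $e^{iEt}\phi(z)$ lies in $\ang t^{-l}L^2$ exactly when $l<-1/2$, which is also the threshold for dispersing waves. Part (b) covers time-periodic metrics and potentials, as well as coefficients with no limiting behaviour in time.

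One would like to have all $s$ and all $\theta\geq0$ at once. This is false, and the second part of the next theorem shows that neither exponent $1/2$ in Theorem~\ref{thm:main} can be changed.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Let $P$ satisfy $(\mathrm H_0)$. If some $g(t_0)$ has a unit speed geodesic that stays bounded for all positive times, then \eqref{eq:map} is not Fredholm for any $s$ and any forward or backward order.
\item[(b)] For every $n\ge1$ there is a real potential $V\in\bigcap_{\theta<1/2}\cC_\theta$, supported in $\{|z|\le1\}$, such that for $P=D_t+\Delta_0+V$ the map \eqref{eq:map} is not Fredholm for any $s\ne1/2$ and any forward or backward order.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume $(\mathrm H_{1/2})$, and that $g-\delta$ is time-independent or is a spacetime symbol of order $-\ep$. The following are equivalent: every $g(t)$ is nontrapping; \eqref{eq:map} is Fredholm for some $s$ and some forward order; \eqref{eq:map} is invertible for all $s$ and all forward and backward orders.
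\end{corollary}

We leave open the case $J\ge1$, $\theta<1/2$, $s=1/2$, and the case of metric perturbations at more than one centre. We also do not treat asymptotic expansions or the scattering map, where bound states must play a role.

\subsection{Method}
The coefficients are not symbols at $\cK$, so the parabolic scattering calculus does not apply there. We use it only for an exterior operator, equal to $P$ outside a ball and narrow cones around $\cK$. Inside the cones the order is constant, and we need a local smoothing estimate on regions $|z|\lesssim|t|\sim T$, uniform in $T$.

For $J=0$ and $s=1/2$, this estimate comes from a commutant of size $1/T$ near the centre, whose errors are controlled by conservation of mass. For other $s$, and for several centres, we commute with a vector field that follows each centre. We then apply a stronger estimate to the part of the solution that has high frequency along this field. The commutator can be absorbed when $\theta\geq1/2$. A small elliptic damping term allows us to work with Schwartz functions throughout.

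\subsection{Relation to previous literature}
The spaces and the invertibility problem come from \cite{GGH}, which builds on Melrose \cite{Mel} and Vasy \cite{Vasy}. The later work of Hassell--Jia \cite{HJ} and the notes \cite{HJS} keep the assumption of compact support in spacetime. Looi and Sussman \cite{LS} obtain asymptotics for time-independent coefficients. They point out that neither their method nor that of \cite{GGH} covers time-dependent coefficients with a nonconstant limit. The closest analogue of Theorem~\ref{thm:main} known to us is for the Klein--Gordon equation: Baskin, Doll and Gell-Redman \cite{BDG} construct causal propagators for asymptotically static potentials, using the three-body scattering calculus.

Global local smoothing estimates, such as those of Marzuola--Metcalfe--Tataru \cite{MMT}, are stronger near the centre than ours, and cannot hold in the presence of bound states. Oh, Pasqualotto and Tang \cite{OPT} derive pointwise asymptotics for time-dependent coefficients in three dimensions, assuming local energy decay and a threshold condition. Sobolev norms for moving potentials were bounded by Graf \cite{Graf} and Cai \cite{Cai}. Bourgain \cite{Bou} showed that they can grow for general localized time-dependent potentials. Theorem~\ref{thm:sharp}(b) is in the spirit of his example.

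We borrow several devices. The escape function of Lemma~\ref{lem:escape} is a rescaled version of Doi's \cite{Doi1}, and Theorem~\ref{thm:sharp}(a) is the counterpart of his theorem that trapping prevents smoothing \cite{Doi2}. The use of one global microlocal weight follows Faure--Sj\"ostrand \cite{FS}. Vanishing viscosity on variable order spaces appears in Dyatlov--Zworski \cite{DZ}. Gluing interior and exterior estimates is familiar from resolvent bounds; see Datchev--Vasy \cite{DV}.

\subsection{Structure of the paper}
Section~\ref{sec:calc} sets up the calculus and the damped operator. Section~\ref{sec:geom} constructs orders and escape functions. The exterior and cone estimates are proved in Section~\ref{sec:est}, and combined in Section~\ref{sec:solv} to give Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} and Corollary~\ref{cor}.

\section{Parabolic calculus and function spaces}\label{sec:calc}

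\subsection{The calculus}
We use the Weyl calculus \cite[\S\S18.4--18.6]{Hor} and its Sobolev spaces $H(M)$ \cite{BC}. Let $G$ be an admissible metric with Planck function $h\le1$, and let $a\in S(M,G)$, $a'\in S(M',G)$. Then $\Op(a)$ maps $H(M'')$ to $H(M''/M)$, and:
\begin{itemize}
\item $\Op(a)\Op(a')-\Op(aa')$ has symbol in $S(MM'h,G)$, or in $S(MM'h^2,G)$ if the product is symmetrized;
\item $i[\Op(a),\Op(a')]-\Op(H_aa')$ has symbol in $S(MM'h^3,G)$;
\item if $a\ge0$, then $\ang{\Op(a)u,u}\ge-C\|u\|^2_{H(M^{1/2}h)}$ (the Fefferman--Phong inequality).
\end{itemize}
Inner products are linear in the first slot. On $T^*\RR^{n+1}$ we need two metrics:
\[
G_{\rm sc}=\ang Z^{1/4}\Big(\frac{|dZ|^2}{\ang Z^2}+\frac{|d\zeta|^2}{\ang\Phi^2}+\frac{d\tau^2}{\ang\Phi^4}\Big),\qquad
G_{\rm u}=|dZ|^2+\frac{|d\zeta|^2}{\ang\Phi^2}+\frac{d\tau^2}{\ang\Phi^4}.
\]
Their Planck functions are $\ang Z^{-3/4}\ang\Phi^{-1}$ and $\ang\Phi^{-1}$. The factor $\ang Z^{1/4}$ absorbs the logarithms that arise from differentiating $\ang Z^\sw$, and $H^{s,\sw}=H(\ang\Phi^s\ang Z^\sw)$ for $G_{\rm sc}$. Its norm is written $\|\cdot\|_{s,\sw}$, and its dual is $H^{-s,-\sw}$. It embeds compactly in any space with strictly smaller orders. We put $H^s=H^{s,0}$, with norm $\|\cdot\|_s$.

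The metric $G_{\rm u}$ gives the \emph{uniform calculus}. It contains the differential operators with coefficients in $C_b^\infty$, with $D_t$ of order two. A \emph{weight} is a smooth function $\varrho(Z)>0$ with $|\partial^\beta\varrho|\lesssim\varrho$ for all $\beta$, and $\varrho(Z')\lesssim\varrho(Z)\ang{Z-Z'}^N$ for some $N$. Conjugation by a weight preserves the uniform calculus and principal symbols. If $\varrho\lesssim\varrho'$ are weights, then $\|\varrho u\|_s\lesssim\|\varrho'u\|_s$.

Let $\cT u(z,t)=\overline{u(z,-t)}$. The maps $P\mapsto P^*$ and $P\mapsto\cT P\cT$ preserve $(\mathrm H_\theta)$ and uniform nontrapping; the second replaces $v_j$ by $-v_j$. On phase space $\cT$ acts by $(z,t,\zeta,\tau)\mapsto(z,-t,-\zeta,\tau)$, which exchanges forward and backward orders. It therefore suffices to prove Theorem~\ref{thm:main} for forward orders.

\subsection{Localization and density}
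Given $l<-1/2<m$, let $\omega(t)$ be a smooth positive function with
\[
\omega=\ang t^{l+1/2}\ \ (t\ge1),\qquad \omega=\ang t^{m+1/2}\ \ (t\le-1).
\]
If $\cK=\varnothing$, the choice of $l$ and $m$ is arbitrary.

\begin{lemma}\label{lem:local}
Let $\sw$ be a forward order and $s,c\in\RR$. Let $\Omega$ be the union of any closed ball and a sufficiently narrow closed conic neighbourhood of $\cK$. Then
\begin{equation}\label{eq:local}
\|u\|_{s,\sw+c}\asymp\|\omega\ang t^{c-1/2}u\|_s\qquad\text{if }\supp u\subset\Omega.
\end{equation}
A function in $C_b^\infty$ that is a symbol of order zero outside each conic neighbourhood of $\cK$ is a bounded multiplier on $H^{s,\sw+c}$. Moreover, $C_c^\infty$ is dense in $\cX^{s,\sw}$.
\end{lemma}

\begin{proof}
Choose a symbol $\chi(Z)$ of order zero, equal to $1$ on $\Omega$, on whose support $\ang t\asymp\ang Z$ and $\varrho:=\omega\ang t^{c-1/2}\asymp\ang Z^{\sw+c}$. This is possible by (iii). Then $\chi\varrho$ maps $H^{s,\sw+c}$ to $H^s$, and $\chi\varrho^{-1}$ maps $H^s$ to $H^{s,\sw+c}$. This gives \eqref{eq:local}. A multiplier as in the statement is a symbol plus a $C_b^\infty$ function supported in $\Omega$, and \eqref{eq:local} handles the latter.

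Let $\chi_0\in C_c^\infty$ equal $1$ near $0$. By the multiplier statement, $[P,\chi_0(Z/R)]$ is bounded from $H^{s,\sw}$ to $H^{s-1,\sw+1}$, uniformly in $R\geq 1$. As $R\to\infty$ it tends to zero on $\cS$, hence strongly. So the compactly supported elements are dense in $\cX^{s,\sw}$. For these, use parabolically scaled mollifiers. They are bounded in $S(1,G_{\rm u})$, so their commutators with $P$ are uniformly bounded from $H^s$ to $H^{s-1}$, and again tend to zero strongly.
\end{proof}

\subsection{The damped operator}
For $0<\mu\le1$ set
\[
P_\mu=P-i\mu Q,\qquad Q=1+\Delta_0.
\]
Note that $\cT P_\mu^*\cT=(\cT P^*\cT)_\mu$. Outside the proof of the next lemma, all constants are independent of $\mu$.

\begin{lemma}\label{lem:damped}
$P_\mu$ is a bijection of $\cS(\RR^{n+1})$. For $u\in\cS$, with $C$ independent of $\mu$,
\begin{equation}\label{eq:causal}
\|u(t)\|_{L^2}\le C\int_{-\infty}^t\|P_\mu u(t')\|_{L^2}\,dt'.
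\end{equation}
\end{lemma}

\begin{proof}
With inner products in $L^2(\RR^n)$,
\begin{equation}\label{eq:mass}
\tfrac12\tfrac d{dt}\|u\|^2=-\Im\ang{P_\mu u,u}+\ang{(\Im V)u,u}-\mu\ang{Qu,u}.
\end{equation}
Since $|\Im V|\le C_1\ang t^{-1-\ep}$, Gr\"onwall's inequality gives \eqref{eq:causal}. Multiplying \eqref{eq:mass} by $\exp(-2C_1\int_{-\infty}^t\ang{t'}^{-1-\ep}dt')$ and integrating gives $\mu\|u\|_0\lesssim\|P_\mu u\|_0$. The same bound holds for $P_\mu^*$.

For fixed $\mu$, the principal symbol $\tau+|\zeta|_g^2-i\mu|\zeta|^2$ is elliptic in the uniform calculus. Hence $P_\mu:H^{s+2}\to H^s$ is invertible for $s\ge0$. Conjugation by $\ang{\kappa Z}^N$ changes this operator by $O(\kappa)$ in norm, so it remains invertible for small $\kappa$. Thus $P_\mu^{-1}f\in\ang Z^{-N}H^{s}$ for all $N$ and $s$ when $f\in\cS$.
\end{proof}

\section{Geometry of the flow}\label{sec:geom}

\subsection{Orders and the weight at spacetime infinity}

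\begin{lemma}\label{lem:orders}
Given $l<-1/2<m$ and $\delta>0$, there is an order satisfying (i) and (ii) of Definition~\ref{def:order} which, for large $Z$, equals $l$ over $\{t\ge\delta|Z|\}$ and $m$ over $\{t\le-\delta|Z|\}$.
\end{lemma}

\begin{proof}
Let $F$ be smooth and nonincreasing, with $F=m$ on $(-\infty,-1]$ and $F=l$ on $[1,\infty)$. Put $\xi=Z\cdot\ee+2t/\delta$ and $Z^\perp=Z-(Z\cdot\ee)\ee$. Near $\Sigma_0$ and for large $Z$, set $\sw=F(\xi/|Z^\perp|)$. This is smooth, since $\pm\xi\ge|Z|$ when $Z=\pm|Z|\ee$; it equals $l$ near $\cR_+$ and $m$ near $\cR_-$. Along $\ee\cdot\partial_Z$, the function $\xi$ increases and $Z^\perp$ is constant, which gives (ii). If $\pm t\ge\delta|Z|$, then $\pm\xi\ge|Z|\geq|Z^\perp|$. Away from $\Sigma_0$, patch with a function of $Z/|Z|$ that takes the same values on the two caps.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $s\in\RR$ and let $\sw$ satisfy (i) and (ii). There are $c,C,\kappa>0$ and a symbol $a\asymp\ang Z^{2\sw+1}\ang\Phi^{2s-1}$, $a\in S(a,G_{\rm sc})$, with the following property. Put $p_0=\tau+|\zeta|^2$. Suppose that $p$ is real, and that $q=p-p_0$ is independent of $\tau$ and satisfies
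\[
|q|+\ang Z|\partial_Zq|+\ang\Phi|\partial_\zeta q|\le\kappa\ang Z^{-\ep/2}\ang\Phi^2.
\]
Then, with $M^2=a\ang\Phi/\ang Z$,
\begin{equation}\label{eq:weight}
-H_pa\ge M^2\big(c-C\ang Z^{1/8}p^2\ang\Phi^{-4}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be smooth on compactified phase space and equal to $Z\cdot\ee/\ang Z$ near $\Sigma_0$. Take $a=\ang Z^{2\sw+1}\ang\Phi^{2s-1}e^{-C_0\psi}$. Near $\Sigma_0$, the field $H_{p_0}$ is the product of $\mathsf H=\ang Z\ee\cdot\partial_Z$ and a factor comparable to $\ang\Phi/\ang Z$, and
\[
\mathsf H\log a=(2\sw+1)\psi-C_0(1-\psi^2)+2(\mathsf H\sw)\log\ang Z.
\]
Write $\hat p_0=p_0\ang\Phi^{-2}$. The function $\mathsf H\sw$ is smooth up to the boundary, and by (ii) it is nonpositive where $\ang Z^{-1}=\hat p_0=0$. Hence $2\mathsf H\sw\le C(\ang Z^{-1}+|\hat p_0|)$.

On the compact set $\Sigma_0$ we have $\psi^2\le1$, and $\psi=\pm1$ exactly on $\cR_\pm$. By (i), the continuous function $(2\sw+1)\psi+C\ang Z^{-1}\log\ang Z$ is negative on $\cR_\pm$. For large $C_0$, it therefore becomes negative throughout a neighbourhood of $\Sigma_0$ once $C_0(1-\psi^2)$ is subtracted. Outside that neighbourhood $|\hat p_0|\gtrsim1$, and everywhere $|H_{p_0}a|\lesssim M^2(1+\log\ang Z)$. So, globally,
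\[
-H_{p_0}a\ge M^2\big(3c-C(1+\log\ang Z)|\hat p_0|\big).
\]
Replacing $p_0$ by $p$ changes each side by at most $C\kappa M^2\ang Z^{-\ep/2}(1+\log\ang Z)\le C'\kappa M^2$. Take $\kappa$ small and apply Young's inequality.
\end{proof}

\subsection{An escape function at scale $L$}
Set $\eta=\ep/2$. For $L\ge1$ and $x=\ang z$, define
\[
\varphi_L(z)=(L^\eta+x^\eta)^{-1/\eta},\qquad
w_L(z)=\varphi_L+x\partial_x\varphi_L=\frac{L^\eta}{L^\eta+x^\eta}\,\varphi_L.
\]
Uniformly in $L$ we have $\varphi_L\asymp(L+x)^{-1}$, $-\varphi_L\le x\partial_x\varphi_L\le0$ and $\varphi_L\le2x^\eta w_L$. Let $H_g$ be the Hamilton field of $|\zeta|_g^2=g^{ik}\zeta_i\zeta_k$ in $(z,\zeta)$, with $t$ fixed.

\begin{lemma}\label{lem:escape}
Assume $(\mathrm H_0)$ and uniform nontrapping. There are real symbols $a_L(z,t,\zeta)$, smooth in $L\geq1$, such that uniformly in $L$ and $t$,
\[
H_ga_L\ge c\ang\zeta w_L-Cw_L,\qquad
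|\partial_z^\alpha\partial_\zeta^\beta a_L|\lesssim\frac{x}{L+x}\,x^{-|\alpha|}\ang\zeta^{-|\beta|}.
\]
The second bound also holds for $x^{1+\ep}\partial_ta_L$ and $L\partial_La_L$.
\end{lemma}

\begin{proof}
Let $X=H_g/(2|\zeta|_g)$ generate the unit speed geodesic flow, and let $q=X(|z|^2/2)$. Then
\begin{equation}\label{eq:convex}
Xx=q/x,\qquad Xq=1+O(x^{-\ep}),\qquad q^2\le x^2(1+O(x^{-\ep})).
\end{equation}
Hence $X(\varphi_Lq)\ge w_L-Cx^{-\ep}\varphi_L\ge w_L/2$ for $x\ge R_0$, with $R_0$ independent of $L$. Let $\vartheta(x)$ be smooth and nondecreasing, equal to $0$ for $x\le R_0$ and to $1$ for $x\ge2R_0$. Since $qX\vartheta\ge0$, we get $X(\vartheta\varphi_Lq)\ge\vartheta w_L/2$ everywhere.

Take nonnegative $\chi,\tilde\chi\in C_c^\infty(\RR^n)$, with $\chi=1$ on $\{x\le2R_0\}$ and $\tilde\chi=1$ near $\supp\chi$. Put
\[
q_1=-\tilde\chi\int_0^\infty\chi\circ\exp(\sigma X)\,d\sigma.
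\]
By uniform nontrapping the integral runs over a fixed bounded interval. So $q_1$ has bounded derivatives in $(z,t,\zeta/|\zeta|)$. Also $Xq_1-\chi$ is bounded, and is supported in a fixed compact set on which $\vartheta=1$. On compact sets $w_L\asymp1/L$. For a small fixed $\delta>0$ we conclude that
\[
X(\vartheta\varphi_Lq+\delta L^{-1}q_1)\gtrsim w_L.
\]
Define $a_L$ by multiplying $\vartheta\varphi_Lq+\delta L^{-1}q_1$ by a cutoff in $\zeta$ that vanishes near $0$ and equals $1$ for $|\zeta|\ge1$. The term in which $H_g$ falls on this cutoff is $O(x^{-\ep}\varphi_L)=O(w_L)$. The derivative bounds follow from \eqref{eq:class}.
\end{proof}

\section{Propagation estimates}\label{sec:est}

\subsection{The exterior estimate}

\begin{proposition}\label{prop:ext}
Let $s\in\RR$ and let $\sw$ satisfy (i) and (ii). Suppose that $g-\delta$, $b$, $\Re V$ are spacetime symbols of order $-\ep$, and $\Im V$ is one of order $-1-\ep$. Suppose also that the seminorms of $g-\delta$, $b$, $\Re V$ as symbols of order $-\ep/2$, involving at most three derivatives, are small enough in terms of $s$ and $\sw$. Then
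\[
\|u\|_{s,\sw}\lesssim\|P_\mu u\|_{s-1,\sw+1},\qquad u\in\cS.
\]
\end{proposition}

\begin{proof}
Let $P'=P-i\Im V$ be the symmetric part of $P$, with Weyl symbol $p$. Let $A=\Op(a)$, with $a$ from Lemma~\ref{lem:weight}. Then
\begin{equation}\label{eq:pair}
-\ang{i[P',A]u,u}=-2\Im\ang{P_\mu u,Au}+2\Re\ang{(\Im V)u,Au}-2\mu\Re\ang{Qu,Au}.
\end{equation}
Write $\mathcal E=\|u\|^2_{s-1/2,\sw-\ep/2}$. The first term on the right is $O(\|P_\mu u\|_{s-1,\sw+1}\|u\|_{s,\sw})$, and the second is $O(\mathcal E)$. The third is at most $C\mathcal E$ by the Fefferman--Phong inequality, because $a(1+|\zeta|^2)\ge0$ and $a\ang\Phi^2h^2=M^2\ang Z^{-1/2}\ang\Phi^{-1}$.

Inequality \eqref{eq:weight} remains true with $p^2$ replaced by $|p-i\mu(1+|\zeta|^2)|^2$. All its terms then lie in $S(M^2\ang Z^{1/8},G_{\rm sc})$, uniformly in $\mu$. Quantizing it shows that the left side of \eqref{eq:pair} is at least
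\[
c\|u\|_{s,\sw}^2-C\|P_\mu u\|^2_{s-2,\sw+1/16}-C\mathcal E.
\]
By compactness of the embedding, $\mathcal E$ is at most a small multiple of $\|u\|_{s,\sw}^2$ plus a multiple of $\|u\|^2_{-N,-N}$. Here $N\geq1$ is large and fixed. Hence
\begin{equation}\label{eq:fred}
\|u\|_{s,\sw}\lesssim\|P_\mu u\|_{s-1,\sw+1}+\|u\|_{-N,-N}.
\end{equation}
By time reversal, the same estimate holds for $P_\mu^*$ with orders $(1-s,-1-\sw)$.

Suppose the proposition fails. Then there are $u_k\in\cS$ and $\mu_k$ with $\|u_k\|_{s,\sw}=1$ and $P_{\mu_k}u_k\to0$ in $H^{s-1,\sw+1}$. Fix $\phi\in\cS$ and let $\phi_k=(P_{\mu_k}^*)^{-1}\phi$. By the reversed form of \eqref{eq:causal}, $\phi_k$ is bounded in $L^\infty_tL^2_z\subset H^{0,-1}$. By \eqref{eq:fred} for the adjoint, it is bounded in $H^{1-s,-1-\sw}$. Thus $\ang{u_k,\phi}=\ang{P_{\mu_k}u_k,\phi_k}\to0$. So $u_k\to0$ weakly in $H^{s,\sw}$, hence in norm in $H^{-N,-N}$. This contradicts \eqref{eq:fred}.
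\end{proof}

\subsection{Local smoothing in cones}
In the rest of this section $P$ satisfies $(\mathrm H_\theta)$ and $g$ is uniformly nontrapping. Let $d=\min_j\ang{y_j}$, and define weights $\rho_0,\rho_1,\rho$ by
\[
\rho_0^2=\sum_{j=0}^Jw_1(y_j)\asymp d^{-1-\eta},\qquad
\rho_1^2=w_{\ang t}(z)\asymp\frac{\ang t^\eta}{\ang Z^{1+\eta}},\qquad
\rho^2=\rho_0^2+\rho_1^2.
\]
Thus $\rho_1\lesssim\ang t^{-1/2}$, and the two are comparable in every region $|z|\le C\ang t$.

\begin{proposition}\label{prop:smooth}
For every $\theta\geq0$ and $u\in\cS$,
\begin{align}
\|\omega\rho_1u\|_0&\lesssim\|\omega\rho_1^{-1}P_\mu u\|_0,\label{eq:energy}\\
\|\omega\rho_1u\|_{1/2}&\lesssim\|\omega\rho_1^{-1}P_\mu u\|_{-1/2}\qquad\text{if }J=0,\label{eq:one}\\
\|\omega\rho u\|_{1/2}&\lesssim\|\omega\rho^{-1}P_\mu u\|_{-1/2}+\|\omega\rho_0u\|_0.\label{eq:many}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: mass.} Since $l<-1/2<m$, we may replace $\omega$ by a comparable weight for which $\gamma=-\omega'/\omega$ is a symbol in $t$ of order $-1$ and $\gamma\geq|\Im V|+c\ang t^{-1}$. To do so, make $\gamma$ positive on $[-1,1]$ and add $C\ang t^{-1-\ep}$ to it. Put $v=\omega u$ and $f=\omega P_\mu u=(P_\mu-i\gamma)v$. Taking the imaginary part of $\ang{f,v}$ gives
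\begin{equation}\label{eq:diss}
\|\ang t^{-1/2}v\|_0^2+\mu\ang{Qv,v}\lesssim|\ang{f,v}|.
\end{equation}
This implies \eqref{eq:energy}.

Let $A=A(t)$ be symmetric, and uniformly bounded on $L^2(\RR^n)$ and $H^1(\RR^n)$. Let $P'=P-i\Im V$ as before. Since $P'v=f+i(\gamma-\Im V)v+i\mu Qv$, \eqref{eq:diss} yields
\begin{equation}\label{eq:upper}
|\ang{i[P',A]v,v}|=2|\Im\ang{P'v,Av}|\lesssim|\ang{f,Av}|+|\ang{f,v}|.
\end{equation}
We shall take $A=\Op(a)$, quantized in $z$ alone, using the metric $d^{-2}|dz|^2+\ang\zeta^{-2}|d\zeta|^2$. As $d\ge1$ is $1$-Lipschitz in $z$, this metric is admissible uniformly in $t$. Its Planck function is $(d\ang\zeta)^{-1}$.

\emph{Step 2: the commutant for \eqref{eq:one}.} Here $d=\ang z$. Take $a=a_{\ang t}$, which lies in $S(1)\cap S(\ang z/\ang t)$. Then $\partial_ta\in S(\ang t^{-1})$, including the derivative of $L=\ang t$. The symbol of $i[P',A]$ is $H_ga$ modulo $S(\ang t^{-1})$, and $H_ga\in S(\ang\zeta/\ang t)$. By Lemma~\ref{lem:escape}, $H_ga\ge c\ang\zeta\rho_1^2-C\ang t^{-1}$. Quantizing and integrating in $t$,
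\begin{equation}\label{eq:lower1}
\|\ang{D_z}^{1/2}\rho_1v\|_0^2\lesssim|\ang{i[P',A]v,v}|+\|\ang t^{-1/2}v\|_0^2.
\end{equation}

\emph{Step 3: the commutant for \eqref{eq:many}.} For $j\geq1$ write $\zeta^{(j)}=\zeta-v_j/2$, and take
\[
a=a_{\ang t}+C_0a_1+\sum_{j=1}^Ja^{(j)}\in S(1),\qquad
a^{(j)}=\varphi_1(y_j)\frac{y_j\cdot\zeta^{(j)}}{\ang{\zeta^{(j)}}}.
\]
We have
\[
(\partial_t+2\zeta\cdot\partial_z)a^{(j)}=2\zeta^{(j)}\cdot\partial_za^{(j)}\ge2w_1(y_j)|\zeta^{(j)}|^2/\ang{\zeta^{(j)}}.
\]
Replacing $2\zeta\cdot\partial_z$ by $H_g$ costs $O\big(\ang\zeta(\ang z^{-\ep}\ang{y_j}^{-1}+\ang z^{-1-\ep})\big)$. By Young's inequality, this is at most $\ang\zeta(\delta w_1(y_j)+C_\delta w_1(z))$ for any $\delta>0$. Choose $\delta$ small and then $C_0$ large. Lemma~\ref{lem:escape} gives
\[
(\partial_t+H_g)a\ge c\ang\zeta\rho^2-C(\rho_0^2+\ang t^{-1}).
\]
All terms here lie in $S(\ang\zeta/d+\ang t^{-1})$. Since $b,\Re V\in S(d^{-\ep})$, the left side is the symbol of $i[P',A]$ modulo $S(d^{-1-\ep})$. The errors of quantization are of size $d^{-2}+\ang t^{-1}$. Both $d^{-1-\ep}$ and $d^{-2}$ are $O(\rho_0^2)$, so
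\begin{equation}\label{eq:lower2}
\|\ang{D_z}^{1/2}\rho v\|_0^2\lesssim|\ang{i[P',A]v,v}|+\|\ang t^{-1/2}v\|_0^2+\|\rho_0v\|_0^2.
\end{equation}

\emph{Step 4: regularity in time.} Let $\varrho=\rho_1$ in the first case and $\varrho=\rho$ in the second. The operator $\varrho A\varrho^{-1}$ and its $t$-derivative have symbols bounded in $S(1)$. It is therefore bounded on $L^2_tH^{1/2}_z$ and on $H^1_tL^2_z$. By interpolation it is bounded on $H^{1/4}_tL^2_z$, and so on $H^{1/2}=L^2_tH^{1/2}_z\cap H^{1/4}_tL^2_z$. Hence the right sides of \eqref{eq:diss} and \eqref{eq:upper} are $O(\|\varrho^{-1}f\|_{-1/2}\|\varrho v\|_{1/2})$.

Finally, $D_t(\varrho v)-\varrho f$ is a second order operator in $z$, with $C_b^\infty$ coefficients, applied to $\varrho v$. Since $\ang\Phi^{1/2}\lesssim\ang\zeta^{1/2}+|\tau|\ang\Phi^{-3/2}$ and $\varrho$ is bounded,
\[
\|\varrho v\|_{1/2}\lesssim\|\ang{D_z}^{1/2}\varrho v\|_0+\|\varrho^{-1}f\|_{-1/2}.
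\]
Combining this with \eqref{eq:lower1} or \eqref{eq:lower2} proves \eqref{eq:one} and \eqref{eq:many}.
\end{proof}

\subsection{Other differential orders}

\begin{proposition}\label{prop:cone}
If $\theta\ge1/2$, then for all $s\in\RR$ and $u\in\cS$,
\begin{equation}\label{eq:cone}
\|\omega\rho_1u\|_s\lesssim\|\omega\rho_1^{-1}P_\mu u\|_{s-1}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a vector field following the centres.} Choose an $\RR^n$-valued symbol $\nu(Z)$ of order zero, supported in $\{|z|\le C|t|\}$, with $\nu=v_j$ on $\{|t|\ge1,\ |y_j|\le\delta_0|t|\}$ for a small $\delta_0>0$. Let $Y=\partial_t+\nu\cdot\partial_z$. We claim that
\begin{equation}\label{eq:PY}
[P_\mu,Y]=\sum_{|\alpha|\le2}c_\alpha\partial_z^\alpha,\qquad|\partial_Z^\beta c_\alpha|\lesssim\rho\rho_1\quad\text{for all }\beta.
\end{equation}
Terms containing a derivative of $\nu$ are $O(\ang Z^{-1})$ and supported in $\{|z|\le C|t|\}$, so they are $O(\rho_1^2)$. Also $Y\Im V=O(\ang Z^{-1-\ep})=O(\rho_1^2)$. The remaining terms have the form
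\[
Y\big(c(y_j,t)\big)=(\nu-v_j)\cdot\partial_yc+\partial_tc,\qquad c\in\cC_\theta.
\]
The first summand is supported where $\ang{y_j}\gtrsim\ang Z$, so it is $O(\rho_1^2)$ too. For the second we use $\theta\ge1/2$ and $\ang Z\lesssim\ang t\ang{y_j}$:
\[
|\partial_tc|\lesssim\ang{y_j}^{-1/2-\ep}\ang Z^{-1/2}
\lesssim\ang{y_j}^{-(1+\eta)/2}\ang Z^{-1/2}\big(\ang t/\ang Z\big)^{\eta/2}\lesssim\rho_0\rho_1.
\]
Derivatives of these terms obey the same bounds, which proves \eqref{eq:PY}.

\emph{Step 2: a frequency cutoff along $Y$.} Let $U_\sigma=e^{\sigma Y}$ be pullback by the flow of $Y$. This flow translates $t$ by $\sigma$ and moves points a distance $O(|\sigma|)$. Since $|\partial\nu|\lesssim\ang t^{-1}$, Gr\"onwall's inequality bounds each derivative of the flow by a power of $\ang\sigma$. For any weight $\varrho$ and any $s'$, it follows that $U_\sigma$ is bounded on $\varrho^{-1}H^{s'}$, with polynomial growth in $\sigma$. (Use the chain rule for $s'=0,2,4,\dots$, then duality and interpolation.) Since $U_\sigma-1=\int_0^\sigma U_{\sigma'}Y\,d\sigma'$, interpolation between $H^0$ and $H^2$ also gives
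\begin{equation}\label{eq:holder}
\|\varrho(U_\sigma-1)w\|_0\lesssim|\sigma|^{1/4}\ang\sigma^C\|\varrho w\|_{1/2}.
\end{equation}

Choose $k,\tilde k\in\cS(\RR)$ such that the Fourier transform of $k$ equals $1$ on $[-1,1]$, that of $\tilde k$ is supported in $[-1,1]$, and $\int\tilde k=1$. For $\Lambda\ge1$ put
\[
\Pi=\int\Lambda k(\Lambda\sigma)U_\sigma\,d\sigma,\qquad
\tilde\Pi=\int\Lambda\tilde k(\Lambda\sigma)U_\sigma\,d\sigma.
\]
Fix an integer $N\ge1$, and let $B=Y^N(1-\Pi)$. These operators preserve $\cS$ and commute with each other, and $\tilde\Pi\Pi=\tilde\Pi$. Thus $Bu=(1-\tilde\Pi)Bu$, and \eqref{eq:holder} gives
\[
\|\omega\rho_0Bu\|_0\le C\Lambda^{-1/4}\|\omega\rho Bu\|_{1/2}.
\]
Fix $\Lambda$ so large that the last term in \eqref{eq:many}, applied to $Bu$, can be absorbed. Then
\begin{equation}\label{eq:high}
\|\omega\rho Bu\|_{1/2}\lesssim\|\omega\rho^{-1}P_\mu Bu\|_{-1/2}.
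\end{equation}

\emph{Step 3: the case $s=2N+1/2$.} Integration by parts in $\sigma$ shows that $Y^N\Pi$ is the integral of $U_\sigma$ against a Schwartz function. So it is bounded on every $\varrho^{-1}H^{s'}$. Moreover,
\[
[P_\mu,U_\sigma]=\int_0^\sigma U_{\sigma-\sigma'}[P_\mu,Y]U_{\sigma'}\,d\sigma',\qquad
[P_\mu,Y^N]=\sum_{i=0}^{N-1}Y^i[P_\mu,Y]Y^{N-1-i}.
\]
As $Y$ has parabolic order two, \eqref{eq:PY} gives $\|\omega\rho^{-1}[P_\mu,B]u\|_{-1/2}\lesssim\|\omega\rho_1u\|_{s-1}$. Insert this in \eqref{eq:high}, and use $\rho_1\le\rho$ and $Y^N=B+Y^N\Pi$. We obtain
\[
\|\omega\rho_1Y^Nu\|_{1/2}\lesssim\|\omega\rho_1^{-1}P_\mu u\|_{s-1}+\|\omega\rho_1u\|_{s-1}.
\]
The principal symbols $(i\tau)^N$ of $Y^N$ and $\tau+|\zeta|_g^2-i\mu|\zeta|^2$ of $P_\mu$ form an elliptic system in the uniform calculus, uniformly in $\mu$. Hence
\[
\|\omega\rho_1u\|_s\lesssim\|\omega\rho_1Y^Nu\|_{1/2}+\|\omega\rho_1P_\mu u\|_{s-2}+\|\omega\rho_1u\|_{s-1}.
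\]
Bound $\|\omega\rho_1u\|_{s-1}$ by a small multiple of $\|\omega\rho_1u\|_s$ plus a multiple of $\|\omega\rho_1u\|_0$, and apply \eqref{eq:energy}. This proves \eqref{eq:cone} for $s=2N+1/2$.

\emph{Step 4: all $s$.} Estimate \eqref{eq:cone} says that $T_\mu=\omega\rho_1P_\mu^{-1}\rho_1\omega^{-1}$ is bounded from $H^{s-1}$ to $H^s$. Now $\cT T_\mu^*\cT$ is the corresponding operator for $\cT P^*\cT$ and the weight $\omega(-t)^{-1}$. That weight has the required form, with $(l,m)$ replaced by $(-1-m,-1-l)$. So Step 3 applies to it, and duality gives \eqref{eq:cone} for $s=1/2-2N$. Complex interpolation finishes the proof.
\end{proof}

\section{Solvability of the time-dependent equation}\label{sec:solv}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sw$ be a forward order. In both cases of the theorem we have \eqref{eq:cone}, by Proposition~\ref{prop:cone} or by \eqref{eq:one}.

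Choose symbols $\chi_0,\dots,\chi_3$ of order zero in $Z$, with values in $[0,1]$. We require that $\chi_{k+1}=1$ near $\supp\chi_k$, and that $\supp\chi_3$ lies in a set $\Omega$ as in Lemma~\ref{lem:local}. We take $1-\chi_0$ to be the product of a fixed symbol vanishing in a conic neighbourhood of $\cK$ and a function $\vartheta(|Z|/R)$, where $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$.

Define $P^\flat$ by multiplying $g^{ik}-\delta^{ik}$, $b$ and $V$ in \eqref{eq:P} by $1-\chi_0$. The resulting perturbations are symbols of the orders required in Proposition~\ref{prop:ext}, and their seminorms of order $-\ep/2$ are $O(R^{-\ep/2})$. Fix $R$ so that the proposition applies to $P^\flat$. For $k=1,2$ we have $P_\mu(1-\chi_k)=P_\mu^\flat(1-\chi_k)$. The commutators $[P_\mu,\chi_k]=[P^\flat_\mu,\chi_k]$ are uniformly bounded from $H^{s,\sw}$ to $H^{s-1,\sw+1}$.

Let $u\in\cS$ and $f=P_\mu u$. Using Lemma~\ref{lem:damped}, set
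\[
v=(P_\mu^\flat)^{-1}f\in\cS,\qquad w=u-(1-\chi_1)v.
\]
Proposition~\ref{prop:ext} gives $\|v\|_{s,\sw}\lesssim\|f\|_{s-1,\sw+1}$. The function
\[
f_1:=P_\mu w=\chi_1f+[P_\mu,\chi_1]v
\]
is supported in $\supp\chi_1$, and $\|f_1\|_{s-1,\sw+1}\lesssim\|f\|_{s-1,\sw+1}$. On $\Omega$ we have $\rho_1\asymp\ang t^{-1/2}$. So \eqref{eq:local} and \eqref{eq:cone} give
\[
\|\chi_3w\|_{s,\sw}\lesssim\|\omega\rho_1w\|_s\lesssim\|\omega\rho_1^{-1}f_1\|_{s-1}\lesssim\|f_1\|_{s-1,\sw+1}.
\]
Finally, $P^\flat_\mu(1-\chi_2)w=-[P_\mu,\chi_2]\chi_3w$. A second application of Proposition~\ref{prop:ext} gives $\|(1-\chi_2)w\|_{s,\sw}\lesssim\|\chi_3w\|_{s,\sw}$. Since $u=(1-\chi_1)v+\chi_2\chi_3w+(1-\chi_2)w$, we have shown that
\begin{equation}\label{eq:global}
\|u\|_{s,\sw}\le C\|P_\mu u\|_{s-1,\sw+1},\qquad u\in\cS,\quad0<\mu\le1.
\end{equation}

Letting $\mu\to0$ gives \eqref{eq:global} for $P$. By the density statement in Lemma~\ref{lem:local}, it extends to all $u\in\cX^{s,\sw}$. So \eqref{eq:map} is injective and has closed range.

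For $f\in\cS$, the functions $P_\mu^{-1}f$ are bounded in $H^{s,\sw}$ by \eqref{eq:global}. Any weak limit as $\mu\to0$ solves $Pu=f$. The range therefore contains $\cS$, and \eqref{eq:map} is onto. By injectivity, $P^{-1}f$ is the limit in distributions of the whole family $P_\mu^{-1}f$, which does not involve $s$ or $\sw$. The causal bound follows from \eqref{eq:causal}.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

If \eqref{eq:map} is Fredholm, then $\|u\|_{s,\sw}\le C\|Pu\|_{s-1,\sw+1}$ up to a term of finite rank. Hence
\begin{equation}\label{eq:test}
\limsup\|u_k\|_{s,\sw}\le C\limsup\|Pu_k\|_{s-1,\sw+1}
\end{equation}
for every bounded sequence in $\cX^{s,\sw}$ that tends to zero in distributions. We construct sequences that violate this.

\subsection{Trapping}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Put $t=t_0+h\sigma$. Then $h^2P$ is a semiclassical operator in $(z,\sigma)$, with principal symbol $\tau+|\zeta|^2_{g(t_0)}$ and real subprincipal symbol. Fix $L\ge1$. The leading order Gaussian beam \cite{Ral} along the trapped geodesic, for $0\le\sigma\le L$, is a function $w_h=h^{-n/4}A(z,\sigma)e^{i\phi(z,\sigma)/h}$. It is supported in an arbitrarily thin tube about the geodesic, and satisfies
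\[
\|w_h(\sigma)\|_{L^2_z}=1+o(1),\qquad\|h^2Pw_h(\sigma)\|_{L^2_z}=O_L(h^{3/2}).
\]
Let $u_h=\chi(\sigma/L)w_h$, where $0\ne\chi\in C_c^\infty((0,1))$. For small $h$ we have $\|Pu_h\|_0\le C(Lh)^{-1}\|u_h\|_0$.

By nonstationary phase, the Fourier transforms of $u_h$ and $Pu_h$ are $O(h^\infty\ang\Phi^{-\infty})$ outside $\{C^{-1}\le h\ang\Phi\le C\}$. The constant $C$ is independent of $L$, since the geodesic has constant speed. Thus $\|Pu_h\|_{s-1}\le CL^{-1}\|u_h\|_s$ for small $h$, and $u_h/\|u_h\|_s\to0$ in distributions. For small $h$ the supports lie in a compact set independent of $L$, on which the order $\sw$ is immaterial. For large $L$ this contradicts \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorems~\ref{thm:main} and \ref{thm:sharp}(a), it is enough to show that $g$ is uniformly nontrapping if each $g(t)$ is nontrapping. By \eqref{eq:convex}, a geodesic that leaves a sufficiently large ball never returns to it. If the exit times from such a ball were unbounded, a limit of geodesics would be trapped for some metric in the closure of $\{g(t)\}$. In the cases considered, this closure contains only the metrics $g(t)$ and possibly the flat metric.
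\end{proof}

\subsection{Slowly decaying time derivatives}
The idea is that a weak, rapidly oscillating potential transfers mass between a bound state and waves of high frequency. When $s<1/2$, the error made by cutting off these waves is negligible.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
\emph{Step 1: stationary solutions.} Choose a real $V_0\in C_c^\infty(\{|z|<1\})$ such that $H_0=\Delta_0+V_0$ has a negative eigenvalue. Let $-E$ be the lowest one. It is simple and isolated, with a normalized eigenfunction $0<\phi\in\cS(\RR^n)$. For a large integer $\lambda$, put
\[
\|v\|_*=\sup_{R\ge1}R^{-1/2}\big(\|v\|_{L^2(|z|<R)}+\lambda^{-1}\|\nabla v\|_{L^2(|z|<R)}\big).
\]
For $F\in L^2$ supported in the unit ball, the free outgoing resolvent satisfies $\|(\Delta_0-\lambda^2-i0)^{-1}F\|_*\lesssim\lambda^{-1}\|F\|_{L^2}$; see \cite{AH}. By a Neumann series, $(H_0-\lambda^2)v=F$ has a solution with the same bound.

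Let $\Psi_0=\lambda^{(n-1)/2}\int_{\mathbb S^{n-1}}e^{i\lambda z\cdot\xi}\,d\xi$. This function is real, and $\|\Psi_0\|_*\lesssim1$. On the annulus $1/2\le|z|\le1$,
\[
\Psi_0=c_n|z|^{-(n-1)/2}\cos\big(\lambda|z|-(n-1)\pi/4\big)+O(\lambda^{-1}),\qquad c_n\neq0.
\]
Solving away $V_0\Psi_0$ gives $\Psi$ with $(H_0-\lambda^2)\Psi=0$ and $\|\Psi-\Psi_0\|_*\lesssim\lambda^{-1}$. Fix a smooth, nonnegative, nonzero $\chi_1$ supported in the annulus. Put $W=c_\lambda\chi_1\Psi_0$, with $c_\lambda$ chosen so that $\int W\Psi\phi=1$. Then $|c_\lambda|\asymp1$, so $W$ is bounded and its derivatives grow polynomially in $\lambda$. We can now solve
\[
(H_0-\lambda^2)\Psi_1=\overline W\phi,\qquad(H_0+\lambda^2+2E)\Psi_2=W\phi,\qquad(H_0+E)\Psi_3=W\Psi-\phi,
\]
with $\|\Psi_1\|_*+\|\Psi_2\|_*\lesssim\lambda^{-1}$ and $\|\Psi_3\|_{H^1(\RR^n)}\lesssim1$. The last equation is solvable because its right side is orthogonal to $\phi$. All these functions are smooth.

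\emph{Step 2: the potential.} Set
\[
T=2^\lambda,\qquad\alpha=(\lambda T)^{-1/2}\log\lambda,\qquad\beta=(\alpha T)^{-1}=(\lambda/T)^{1/2}/\log\lambda.
\]
Take real $a,\tilde a\in C_c^\infty((1,2))$, with $a\ne0$ and $\tilde a=1$ on $\supp a$. Below, $a$, $a'$ and $\tilde a$ are evaluated at $t/T$. Define
\[
V_\lambda=i\beta a'\big(e^{i(\lambda^2+E)t}W-e^{-i(\lambda^2+E)t}\overline W\big),\qquad V=V_0+\sum_{\lambda\ge\lambda_0}V_\lambda.
\]
The $V_\lambda$ are real and have disjoint supports in $t$. Each derivative of $V_\lambda$ is $O(T^{-1/2}(\log T)^C)$, with $C$ depending on the derivative. So $V\in\cC_\theta$ for all $\theta<1/2$.

\emph{Step 3: quasimodes.} Let $s<1/2$. The order $\sw$ equals a constant $r_0$ over a neighbourhood of the direction $(0,1)\in\cK$. Take $\chi\in C_c^\infty(\RR^n)$, equal to $1$ near $0$ and with small support. Let $u_\lambda=\chi(z/T)\tilde u$, where
\begin{multline*}
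\tilde u=a\,e^{iEt}\phi+\alpha\tilde a\,e^{-i\lambda^2t}\Psi\\
+i\beta aa'\big(e^{-i\lambda^2t}\Psi_1-e^{i(\lambda^2+2E)t}\Psi_2\big)-iT^{-1}a'e^{iEt}\Psi_3.
\end{multline*}
Call these four summands $\tilde u_1,\dots,\tilde u_4$. On their support $P=D_t+H_0+V_\lambda$. First leave aside the terms in which $D_t$ falls on the slowly varying factors of $\tilde u_2,\tilde u_3,\tilde u_4$. Then $(D_t+H_0)\tilde u_2=0$, and $(D_t+H_0)\tilde u_3$ cancels $V_\lambda\tilde u_1$. Furthermore,
\begin{align*}
(D_t+H_0)\tilde u_1&=-iT^{-1}a'e^{iEt}\phi,\\
V_\lambda\tilde u_2&=iT^{-1}a'\big(e^{iEt}W\Psi-e^{-i(2\lambda^2+E)t}\overline W\Psi\big),\\
(D_t+H_0)\tilde u_4&=-iT^{-1}a'e^{iEt}(W\Psi-\phi).
\end{align*}
In the sum of these three, the terms containing $e^{iEt}$ cancel.

To bound what remains of $Pu_\lambda$, note that $\ang\Phi^{2(s-1)}\le\ang\tau^{s-1}\le1$. Consequently, if $F=c(t/T)e^{i\tau_0t}F_0(z)$ with $c\in C_c^\infty$ fixed and $|\tau_0|\ge\lambda^2$, then $\|F\|_{s-1}\lesssim\lambda^{s-1}\|F\|_0$. Also $\beta/\lambda\le\alpha$. The remaining terms are as follows.
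\begin{itemize}
\item The term $-iT^{-1}a'e^{-i(2\lambda^2+E)t}\overline W\Psi$ is $O(\lambda^{s-1}T^{-1/2})$ in $H^{s-1}$.
\item The derivatives of the slowly varying factors, left aside above, contribute $O(\alpha)$ in $L^2$.
\item $V_\lambda(\tilde u_3+\tilde u_4)$ is $O\big((\beta^2/\lambda+\beta/T)T^{1/2}\big)=O(T^{-1/2}(\log\lambda)^{-2})$ in $L^2$.
\item $[\Delta_0,\chi(z/T)](\tilde u_2+\tilde u_3)$ is $O(\lambda\alpha)$ in $L^2$, and is a sum of terms of the form $F$. So it is $O(\lambda^s\alpha)=O(T^{-1/2}\lambda^{s-1/2}\log\lambda)$ in $H^{s-1}$.
\item $[\Delta_0,\chi(z/T)](\tilde u_1+\tilde u_4)$ is $O(T^{-3/2})$ in $L^2$.
\end{itemize}
Since $s<1/2$, we get $\|Pu_\lambda\|_{s-1}=o(T^{-1/2})$. On the other hand, $\ang{u_\lambda,\tilde u_1}=T\|a\|_{L^2}^2+o(T)$ and $\|\tilde u_1\|_{-s}\lesssim T^{1/2}$. So $\|u_\lambda\|_s\gtrsim T^{1/2}$.

The supports lie in the cone where $\sw=r_0$, and $t\asymp T$ on them. By \eqref{eq:local}, or its time reverse,
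\[
\|Pu_\lambda\|_{s-1,\sw+1}=o(T^{r_0+1/2}),\qquad\|u_\lambda\|_{s,\sw}\gtrsim T^{r_0+1/2}.
\]
These supports escape to infinity, so the normalized sequence violates \eqref{eq:test}. This settles the case $s<1/2$.

\emph{Step 4: $s>1/2$.} Apply Step 3 with the orders $(1-s,-1-\sw)$. It gives $u_\lambda\in C_c^\infty$, of norm one and weakly null in $H^{1-s,-1-\sw}$, with $\|Pu_\lambda\|_{-s,-\sw}\to0$. Suppose \eqref{eq:map} were Fredholm. Then each $f$ in the unit ball of $H^{s-1,\sw+1}$ could be written as $Pv+f_0$, with $v$ bounded in $H^{s,\sw}$ and $f_0$ in a bounded subset of a fixed finite-dimensional space. As $P=P^*$, we would have
\[
\ang{u_\lambda,f}=\ang{Pu_\lambda,v}+\ang{u_\lambda,f_0}\longrightarrow0
\]
uniformly in $f$. This contradicts the normalization of $u_\lambda$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976), 1--38.
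\bibitem{BDG} D. Baskin, M. Doll and J. Gell-Redman, \emph{The Klein--Gordon equation on asymptotically Minkowski spacetimes: causal propagators}, arXiv:2409.01134.
\bibitem{BC} J.-M. Bony and J.-Y. Chemin, \emph{Espaces fonctionnels associ\'es au calcul de Weyl--H\"ormander}, Bull. Soc. Math. France 122 (1994), 77--118.
\bibitem{Bou} J. Bourgain, \emph{On long-time behaviour of solutions of linear Schr\"odinger equations with smooth time-dependent potential}, Lecture Notes in Math. 1807, Springer, 2003, 99--113.
\bibitem{Cai} K. Cai, \emph{Fine properties of charge transfer models}, arXiv:math-ph/0311048.
\bibitem{DV} K. Datchev and A. Vasy, \emph{Gluing semiclassical resolvent estimates via propagation of singularities}, Int. Math. Res. Not. (2012), 5409--5443.
\bibitem{Doi1} S. Doi, \emph{Remarks on the Cauchy problem for Schr\"odinger-type equations}, Comm. Partial Differential Equations 21 (1996), 163--178.
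\bibitem{Doi2} S. Doi, \emph{Smoothing effects for Schr\"odinger evolution equation and global behavior of geodesic flow}, Math. Ann. 318 (2000), 355--389.
\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Stochastic stability of Pollicott--Ruelle resonances}, Nonlinearity 28 (2015), 3511--3533.
\bibitem{FS} F. Faure and J. Sj\"ostrand, \emph{Upper bound on the density of Ruelle resonances for Anosov flows}, Comm. Math. Phys. 308 (2011), 325--364.
\bibitem{GGH} J. Gell-Redman, S. Gomes and A. Hassell, \emph{Propagation estimates and Fredholm analysis for the time-dependent Schr\"odinger equation}, arXiv:2201.03140.
\bibitem{Graf} G. M. Graf, \emph{Phase space analysis of the charge transfer model}, Helv. Phys. Acta 63 (1990), 107--138.
\bibitem{HJ} A. Hassell and Q. Jia, \emph{The scattering map for the Schr\"odinger operator on curved spaces}, arXiv:2601.20225.
\bibitem{HJS} A. Hassell, Q. Jia and E. Sussman, \emph{Lecture notes on non-elliptic Fredholm theory}, arXiv:2604.18956.
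\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
\bibitem{LS} S.-Z. Looi and E. Sussman, \emph{Asymptotics in all regimes for the Schr\"odinger equation with time-independent coefficients}, arXiv:2407.20991.
\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru, \emph{Strichartz estimates and local smoothing estimates for asymptotically flat Schr\"odinger equations}, arXiv:0706.0544.
\bibitem{Mel} R. B. Melrose, \emph{Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces}, in: Spectral and scattering theory (Sanda, 1992), Dekker, 1994, 85--130.
\bibitem{OPT} S.-J. Oh, F. Pasqualotto and N. Tang, \emph{The good commutator approach to global asymptotics for the Schr\"odinger equation with variable coefficients}, arXiv:2608.00268.
\bibitem{Ral} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, MAA Stud. Math. 23 (1982), 206--248.
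\bibitem{Vasy} A. Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces (with an appendix by S. Dyatlov)}, Invent. Math. 194 (2013), 381--513.
\end{thebibliography}

\end{document}
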